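\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\bN}{\beta\mathbb{N}}

\title{A Pigeonhole Proof of Luperi Baglini's Theorem on Nonlinear Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Csikv\'ari, Gyarmati and S\'ark\"ozy \cite{CGS12} asked whether the equation $x+y=zw$ is partition regular. Bergelson \cite{Be10} and Hindman \cite{Hin11} showed that it is, using the algebra of the space $\bN$ of ultrafilters. In his thesis, Luperi Baglini extended this result to a large class of polynomials. For a finite set $F$ of indices, write
\[
y_{F}=\prod_{j\in F}y_{j},\qquad y_{\emptyset}=1
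\]
(this monomial is called $Q_F$ in the thesis). His result, Theorem 3.5.13 of \cite{LB12} and Theorem 3.3 of \cite{LB14}, reads as follows.

\begin{main}[Luperi Baglini]
Suppose that $P=a_{1}x_{1}+\dots+a_{k}x_{k}$, with $k\geq 3$, is injectively partition regular. If $n\geq 1$ and $F_{1},\dots,F_{k}$ are arbitrary subsets of $\{1,\dots,n\}$, then
\[
R(x_{1},\dots,x_{k},y_{1},\dots,y_{n})=\sum_{i=1}^{k}a_{i}\,x_{i}\,y_{F_{i}}
\]
is injectively partition regular as well.
\end{main}

We prove this theorem in full, with all $k+n$ values distinct, using only induction and the pigeonhole principle.

The earlier proofs of the full statement that we know of need a multiplicatively idempotent ultrafilter all of whose members contain injective roots of $P$. To obtain it, one translates partition regularity into the language of ultrafilters, makes $\bN$ a compact right topological semigroup, shows that the ultrafilters witnessing $P$ form a closed ideal, and applies Ellis's Theorem. In \cite{LB12} a root of $R$ is then computed in an iterated hyperextension of $\N$ and brought back by the Bridge Theorem. The ideal property can also be proved without nonstandard analysis \cite{DL18}, but this does not remove the idempotent. Related product configurations are obtained with ultrafilters in \cite{BBHS08} and with nonstandard methods in \cite{DN26}.

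The closest elementary result is due to Bowen \cite{Bo26}, who derived the partition regularity of $\sum x_{i}=\prod y_{j}$ from Ramsey's Theorem, with explicit bounds. He points out that his method applies to other dilation invariant configurations and, with a further refinement, to a product configuration from \cite{BBHS08}. The argument he writes out controls products of consecutive terms of a sequence, and does not treat arbitrary sets $F_{i}$. The proof below treats them all, and it does not use Ramsey's Theorem, or any other partition theorem.

The idea is to choose the color last. We find a set $T$ and a finite ``window'' that contains a root of $P$ in \emph{every} color occurring on $T$. We also find many multipliers in $T$ whose products leave the coloring of the window unchanged. Some $n$ multipliers share a color, and the window already contains a root of that color.

The individual devices are not new. Minimizing the number of colors on a thick set is a form of Brown's argument \cite{Br71}. Bowen and Sabok \cite{BS24} take a multiplier in a thick union of color classes and match its color afterwards. The second half of Lemma \ref{window} is the usual proof that multiplicatively piecewise syndetic sets contain roots of homogeneous partition regular polynomials; see \cite[Proposition 4.7]{DL25} and also \cite{Ch20}. Lemma \ref{cube} is a variant of Hilbert's cube lemma \cite{Hil92}. Our contribution is to combine them so that the idempotent is no longer needed.

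Section One contains the definitions and two standard facts, with their proofs. Section Two contains the two lemmas and the proof of the Main Theorem. Section Three raises a quantitative question.

\section{Partition Regularity and Thick Sets}

We write $\N=\{1,2,\dots\}$ and $[m]=\{1,\dots,m\}$, with $[0]=\emptyset$. For $z\in\N$ and $K,W\subseteq\N$, the set $zK=\{zv\mid v\in K\}$ is a \emph{dilate} of $K$, and $WK=\{wv\mid w\in W,\ v\in K\}$.

\begin{defn}
A root of a polynomial is {\bfseries injective} if its coordinates are pairwise distinct elements of $\N$. The polynomial is {\bfseries injectively partition regular} if every finite coloring of $\N$ admits a monochromatic injective root.
\end{defn}

\begin{prop}\label{finite}
If $P$ is injectively partition regular and $q\in\N$, there is $M\in\N$ such that every $q$-coloring of $[M]$ admits a monochromatic injective root of $P$.
\end{prop}

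\begin{proof}
Otherwise, take for each $M$ a $q$-coloring of $[M]$ with no such root. Infinitely many of these colorings agree at $1$, infinitely many of those agree at $2$, and so on. The agreed values define a $q$-coloring of $\N$ with no monochromatic injective root, a contradiction.
\end{proof}

\begin{defn}
A set $T\subseteq\N$ is (multiplicatively) {\bfseries thick} if it contains a dilate of every finite subset of $\N$.
\end{defn}

\begin{prop}\label{thick}
Let $T$ be thick and let $b\in\N$.
\begin{enumerate}
\item For every finite $K\subseteq\N$ there is $z>b$ with $zK\subseteq T$.
\item There are arbitrarily large finite sets $W\subseteq\N$ such that $w'/w\in T$ and $w'/w>b$ for all $w<w'$ in $W$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Apply the definition to $(b+1)K$.

(2) Start from $W=\{1\}$. Given a set $W$ as required, choose $t>b$ with $tW\subseteq T$. Then $\{1\}\cup tW$ has one more element than $W$, and its quotients are those of $W$ together with the elements of $tW$.
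\end{proof}

\section{Partition Regularity of Nonlinear Polynomials}

Fix a coloring $c:\N\rightarrow[r]$ and a polynomial $P$ as in the Main Theorem. The window described in the Introduction will be a dilate $zK$. The first lemma chooses $K$, and the second chooses $z$ and the multipliers.

\subsection{Roots in every color}

\begin{lem}\label{window}
There are a thick set $T$ and a nonempty finite set $K\subseteq\N$ with the following property. Whenever $zK\subseteq T$ and $\gamma\in c(T)$, there is an injective root $(v_{1},\dots,v_{k})\in K^{k}$ of $P$ such that
\[
c(zv_{1})=\dots=c(zv_{k})=\gamma .
\]
\end{lem}

\begin{proof}
Among the thick sets ($\N$ is one), choose $T$ with the fewest colors. For each $\gamma\in c(T)$ the set $T\setminus c^{-1}(\gamma)$ is not thick, so it contains no dilate of some nonempty finite set $E_{\gamma}$. Let $E$ be the union of the sets $E_\gamma$. Then every dilate of $E$ contained in $T$ has an element of each color in $c(T)$.

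Take $M$ from Proposition \ref{finite} with $q=|E|$, and put $K=[M]E$. Suppose that $zK\subseteq T$ and $\gamma\in c(T)$. For each $s\in[M]$ we have $zsE\subseteq T$, so we can pick $e_{s}\in E$ with $c(zse_{s})=\gamma$. The map $s\mapsto e_{s}$ is an $|E|$-coloring of $[M]$, hence it has a constant value $e$ on some injective root $(s_{1},\dots,s_{k})$ of $P$. Since $P$ is homogeneous, the numbers $v_{i}=s_{i}e$ are as required.
\end{proof}

\subsection{Multipliers that preserve colors}

Condition (3) below serves only to make the final root injective.

\begin{lem}\label{cube}
Let $T$ be thick and let $m\geq 0$. For every nonempty finite $K\subseteq\N$ there are $z\in\N$ and $y_{1},\dots,y_{m}\in T$ such that:
\begin{enumerate}
\item $zK\subseteq T$;
\item $c(zvy_{G})=c(zv)$ for all $v\in K$ and $G\subseteq[m]$;
\item the $2^{m}|K|$ numbers $vy_{G}$, for $v\in K$ and $G\subseteq[m]$, are pairwise distinct and smaller than $z$.
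\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $m$, for all sets $K$ at once. Put $b=\max K$. The case $m=0$ is Proposition \ref{thick}(1).

To pass from $m$ to $m+1$, take $W$ as in Proposition \ref{thick}(2), with $|W|>r^{|K|}$. Different pairs $(w,v)\in W\times K$ have different products, because $w<w'$ implies $wv\leq wb<w'\leq w'v'$ for all $v,v'\in K$.

Let $z_{0},y_{1},\dots,y_{m}$ be given by the inductive hypothesis for the set $WK$. There are only $r^{|K|}$ maps from $K$ to $[r]$, so there are $w<w'$ in $W$ with
\[
c(z_{0}wv)=c(z_{0}w'v)\quad\text{for all }v\in K.
\]
Put $z=z_{0}w$ and $y_{m+1}=w'/w\in T$. Then $zK\subseteq z_{0}WK\subseteq T$, which is (1). For $v\in K$ and $G\subseteq[m]$ we have
\[
w\cdot vy_{G}=(wv)\,y_{G},\qquad w\cdot vy_{G\cup\{m+1\}}=(w'v)\,y_{G}. \tag{$\dagger$}
\]
Multiply $(\dagger)$ by $z_{0}$. By the inductive hypothesis, $zvy_{G}$ has color $c(z_{0}wv)$ and $zvy_{G\cup\{m+1\}}$ has color $c(z_{0}w'v)$. Both colors equal $c(zv)$, which proves (2). Again by the inductive hypothesis, the $2^{m+1}|K|$ right-hand sides in $(\dagger)$ are pairwise distinct and smaller than $z_{0}\leq z$. Dividing them by $w$ gives (3).
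\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}
Take $T$ and $K$ from Lemma \ref{window}, and then $z,y_{1},\dots,y_{rn}$ from Lemma \ref{cube} with $m=rn$. Some $n$ of the $y_{j}$ have the same color $\gamma$, and after renumbering they are $y_{1},\dots,y_{n}$. Since $\gamma\in c(T)$ and $zK\subseteq T$, there is an injective root $(v_{1},\dots,v_{k})\in K^{k}$ of $P$ with $c(zv_{i})=\gamma$ for all $i$. Put
\[
x_{i}=z\,v_{i}\,y_{[n]\setminus F_{i}}\qquad(i=1,\dots,k).
\]
By condition (2) of Lemma \ref{cube} every $x_{i}$ has color $\gamma$, and
\[
\sum_{i=1}^{k}a_{i}\,x_{i}\,y_{F_{i}}=z\,y_{[n]}\sum_{i=1}^{k}a_{i}v_{i}=0 .
\]
Injectivity follows from condition (3). The $x_{i}$ are distinct because the $v_{i}$ are. The $y_{j}$ are distinct because the numbers $v_{1}y_{j}$ are. Finally, $y_{j}\leq v_{1}y_{j}<z\leq x_{i}$ for all $i$ and $j$.
\end{proof}

The same proof gives slightly more:
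\begin{enumerate}
\item The numbers $z$, $v_{i}$ and $y_{j}$ do not depend on $F_{1},\dots,F_{k}$. Thus the one monochromatic set
\[
\{y_{1},\dots,y_{n}\}\cup\{zv_{i}y_{G}\mid i\in[k],\ G\subseteq[n]\}
\]
contains an injective root of $R$ for every choice of the sets $F_{i}$.
\item Linearity was used only through homogeneity. Hence the polynomial $P(x_{1}y_{F_{1}},\dots,x_{k}y_{F_{k}})$ is injectively partition regular whenever $P$ is homogeneous, of any degree, and injectively partition regular.
\end{enumerate}

\section{Further Studies}

As written, the proof gives no bound on the size of the root, since it does not control where the dilates inside $T$ lie. For $x+y=zw$, Bowen \cite{Bo26} obtains a bound that is triply exponential in the number of colors. The following is a variant of a question asked in his paper.

\medskip
\noindent{\bfseries Question:} Fix $R$ as in the Main Theorem, and let $N(r)$ be the least $N$ such that every $r$-coloring of $[N]$ admits a monochromatic injective root of $R$. Is $N(r)$ bounded by a tower of exponentials in $r$ whose height depends only on $R$?

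\end{document}
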